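\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cU}{\mathcal U}
\newcommand{\OO}{\mathrm O}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\HH}{\mathrm H}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\dd}{\mathsf d}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
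\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The probabilistic intersection ring of real Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The probabilistic intersection ring of a compact homogeneous space computes the expected number of intersection points of randomly moved submanifolds. For the real Grassmannian $G(k,m)$ this ring is infinite dimensional, and Breiding, B\"urgisser, Lerario and Mathis left its determination open.

We determine its dense subalgebra of smooth classes for all $k$ and $m$. Equivalently, we determine the algebra of smooth translation invariant valuations on $\R^k\otimes\R^m$ that are invariant under $\OO(k)\times\OO(m)$. It is a quotient of an explicit algebra of functions of a supermatrix, which does not depend on $m$ and is generated in bounded degree. We find the relations, the length functional, and a formula for the Schubert classes.

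This expresses the expected number of real solutions of every Schubert problem as an integral over $k$ eigenvalues. We deduce that real Schubert classes satisfy polynomial identities independent of $m$, and that the pullbacks between Grassmannians have weak-$*$ dense image. For fixed $k$ we obtain the asymptotic number of real solutions, including the constant, for all Schubert problems with diagrams of bounded width.
\end{abstract}

\keywords{Schubert calculus, integral geometry, zonoids, valuations, superforms}
\subjclass[2020]{Primary 53C65, 52B45, 14N15; Secondary 60D05}

\maketitle

\section{Introduction}

Schubert calculus on a complex Grassmannian rests on three formulas. One presents the cohomology ring by generators and relations, one locates the Schubert classes in it, and one evaluates a class of top degree. Together they answer every Schubert problem.

Over the reals the number of solutions depends on the flags, and B\"urgisser and Lerario \cite{BL} proposed to study its mean. Let $G(k,m)$ be the Grassmannian of $k$-planes in $\R^{k+m}$. For Young diagrams $\la^1,\dots,\la^s\subseteq[k]\times[m]$ with $km$ boxes in total, put
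\[
E(\la^1,\dots,\la^s):=\EE\,\#\big(g_1\Omega_{\la^1}\cap\dots\cap g_s\Omega_{\la^s}\big),
\]
where $\Omega_\la$ is the Schubert variety of codimension $|\la|$ and the $g_i\in\OO(k+m)$ are independent and uniform. For the lines meeting four lines in space this number is about $1.726$. Asymptotic formulas were found for fixed $k$ when every diagram is a single box \cite{BL,LM}.

Breiding, B\"urgisser, Lerario and Mathis \cite{BBLM} constructed a ring that computes these expectations. They described it for spheres and, following Fu \cite{Fu}, for complex projective spaces. For $G(k,m)$ with $k,m\ge2$ they showed that it is infinite dimensional, and they showed that Pieri's rule fails in $G(2,2)$. Its structure was left as an open problem \cite[\S1.7]{BBLM}.

The purpose of this paper is to supply real counterparts of the three formulas. Since $G(k,m)\simeq G(m,k)$, we assume $m\ge k\ge2$.

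\subsection{A presentation of the ring}

Write $R_{k,m}:=\HH_{\EE}(G(k,m))$ for the centered probabilistic intersection ring. Its elements are the $\OO(k)\times\OO(m)$-invariant classes of Grassmann zonoids of $\R^{k\times m}$; we recall the definition in Section~\ref{sec:classes}. It carries a length functional $\ell$, and by \cite[\S5.5]{BBLM}
\begin{equation}\label{eq:count}
E(\la^1,\dots,\la^s)=\vol(G(k,m))\;\ell\big([\Omega_{\la^1}]_\EE\cdots[\Omega_{\la^s}]_\EE\big).
\end{equation}
The classes with a smooth generating measure form a weak-$*$ dense subalgebra $R^\sm_{k,m}$. It is isomorphic to the algebra of smooth, translation invariant, $\OO(k)\times\OO(m)$-invariant valuations with Alesker's product \cite[\S4.2]{BBLM}.

Our model for this algebra uses three matrices:
\begin{itemize}
\item a real symmetric $k\times k$ matrix $Q$;
\item a $2k\times k$ matrix $\Psi$ of anticommuting variables, with $k\times k$ blocks $\Psi^1,\Psi^2$;
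\item a skew symmetric $2k\times2k$ matrix $\Theta$ of commuting variables, with $k\times k$ blocks $\Theta^{ab}$, $a,b\in\{1,2\}$.
\end{itemize}
We identify $\R^{2k}=\R^k\otimes\R^2$ and order its basis lexicographically in $(i,a)$, which fixes the sign of Pfaffians. Let $\cO_k$ be the algebra of polynomials in $\Psi,\Theta$ whose coefficients are smooth functions on the set of nonzero positive semidefinite $Q$. Smooth means smoothly extendable to a neighborhood. We define four odd derivations of $\cO_k$ by
\begin{equation}\label{eq:ops}
\begin{aligned}
d_aQ&=\Psi^a+(\Psi^a)^T,& d_a\Psi^b&=-\Theta^{ba},& d_a\Theta^{bc}&=0,\\
\iota_aQ&=0,& \iota_a\Psi^b&=\delta_{ab}Q,& \iota_a\Theta^{bc}&=\delta_{ab}(\Psi^c)^T-\delta_{ac}\Psi^b .
\end{aligned}
\end{equation}
The group $\OO(k)$ conjugates all blocks, and we put
\[
\cA_k:=\{f\in\cO_k^{\OO(k)}\mid d_1f=d_2f=\iota_1f=\iota_2f=0\}.
\]
This is a commutative algebra, graded by $\deg Q=0$, $\deg\Psi=\frac12$, $\deg\Theta=1$.

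Let $\chi$ be another $2k\times k$ matrix of anticommuting variables, and let $\int\mathrm d\chi$ extract the coefficient of $\prod_{i,j}\chi^1_{ij}\chi^2_{ij}$. For positive definite $Q$ we set
\[
f^\sharp(Q,\chi,\Theta):=f(Q,\ \chi Q^{1/2},\ \Theta+\chi\chi^T).
\]
With $f_\eps(Q,\Psi,\Theta):=f(Q+\eps^2I,\Psi,\Theta)$ we define
\begin{equation}\label{eq:I}
\mathcal I_m(f):=\kappa\int_{Q>0}(\det Q)^{\frac{m-k-1}2}
\Big[\int\mathrm d\chi\ \Pf(\partial_\Theta)^{m-k}(f_1)^\sharp\Big]_{\Theta=0}\ \prod_{i\le j}\mathrm dQ_{ij}.
\end{equation}
Here $\partial_\Theta$ is the skew matrix with entries $\partial/\partial\Theta_{\alpha\beta}$ above the diagonal, and
\[
\kappa:=\frac{2^{-km}}{\Gamma_k(m/2)}\prod_{i=1}^k\frac{\Gamma(i/2)}{\Gamma((m+i)/2)},
\]
with the multivariate Gamma function $\Gamma_k$. For invariant $f$ the integrand depends only on the $k$ eigenvalues of $Q$.

\begin{theorem}\label{th:ring}
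There are homomorphisms of graded algebras $\pi_m\colon\cA_k\to R_{k,m}$ with image $R^\sm_{k,m}$, compatible with the pullbacks along $G(k,m)\subseteq G(k,m')$. They have the following properties.
\begin{enumerate}
\item \emph{Generators.} There are finite sets $\mathcal G\subset\cA_k$ and $\mathcal E\subset\cO_k$ of homogeneous elements such that the positive degree part of $\cA_k$ is the $\R[\mathcal G]$-module generated by the elements $d_1d_2(u\eta)$. Here $\eta\in\mathcal E$, and $u$ runs over the smooth $\OO(k)$-invariant functions of $Q/\tr Q$. In particular, $R^\sm_{k,m}$ is generated in degrees bounded independently of $m$.
\item \emph{Relations.} Let $f$ have degree $d<km$. Then $\pi_m(f)=0$ if and only if, for every $Q>0$, all coefficients of $f^\sharp$ with respect to $\chi$ lie in the ideal
\[
J_{m-k}:=\big(\,(v^T\Theta v')^{m-k+1}\mid v,v'\in\R^{2k}\,\big)\subset\R[\Theta].
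\]
\item \emph{Length.} If $f$ has degree $km$, then $\vol(G(k,m))\,\ell(\pi_m f)=\mathcal I_m(f)$.
\end{enumerate}
\end{theorem}

The length is injective in degree $km$ and the ring vanishes in higher degrees, so (2) and (3) describe the whole kernel. As a first consequence we prove, for the weak-$*$ topology, the conjecture at the end of \cite[\S8.2]{BBLM}.

\begin{corollary}\label{cor:pullback}
For $m'\ge m$ the pullback $R_{k,m'}\to R_{k,m}$ has weak-$*$ dense image. It maps $R^\sm_{k,m'}$ onto $R^\sm_{k,m}$, bijectively in degrees at most $m-k$. The graded inverse limit of the $R^\sm_{k,m}$ is $\cA_k$.
\end{corollary}

\subsection{Schubert classes}

Schubert classes need not be smooth. We therefore extend $\pi_m$ to a larger algebra $\cB_k$, whose elements need only be defined for $Q>0$. For a subspace $U\subseteq\R^k$, let $Q_U,\Psi_U,\Theta_U$ be the matrices obtained by compressing each block to $U$ in an orthonormal basis. Put
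\begin{equation}\label{eq:sigma}
e_U:=\frac{\Pf\big(\Theta_U-\Psi_UQ_U^{-1}\Psi_U^T\big)}{\sqrt{\det Q_U}},\qquad
\sigma_\la:=\int_{\OO(k)}\ \prod_{j=1}^{\la_1}e_{U_j}\ \mathrm dh .
\end{equation}
Here $\la'_j$ is the length of the $j$th column of $\la$, the space $U_j$ is spanned by the first $\la'_j$ columns of $h$, and $\mathrm dh$ is the Haar probability measure. Let
\[
\gamma(l):=\sqrt2\,\frac{\Gamma((l+1)/2)}{\Gamma(l/2)},\qquad
\dd_\la:=\prod_{1\le i<j\le k}\frac{\gamma(\la_i-\la_j+j-i)}{\gamma(j-i)} .
\]
Replacing $\gamma(l)$ by $l$ would turn $\dd_\la$ into Weyl's dimension formula for $\mathrm{GL}_k$.

\begin{theorem}\label{th:schubert}
We have $\sigma_\la\in\cB_k$ and $[\Omega_\la]_\EE=\dd_\la\,\pi_m(\sigma_\la)$, where $[\Omega_\la]_\EE:=0$ if $\la_1>m$. For every Schubert problem on $G(k,m)$,
\[
E(\la^1,\dots,\la^s)=\dd_{\la^1}\cdots\dd_{\la^s}\ \mathcal I_m(\sigma_{\la^1}\cdots\sigma_{\la^s}).
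\]
\end{theorem}

This also identifies the ring generated by the Schubert classes for $m\to\infty$. Although Pieri's rule fails, that ring is far from free.

\begin{corollary}\label{cor:relations}
A polynomial identity among the classes $[\Omega_\la]_\EE$ holds in $R_{k,m}$ for all $m$ if and only if it holds among the functions $\dd_\la\sigma_\la$. There is a number $c(k)$ such that any $c(k)$ Schubert classes satisfy a nonzero polynomial identity of this kind.
\end{corollary}

\subsection{The number of real solutions}

For a Schubert problem put
\[
L:=\sum_{i=1}^s\sum_{p<q}(\la^i_p-\la^i_q),\qquad
C:=L+\sum_{i=1}^s\sum_{p=1}^k\Big(\la^i_p-\frac{|\la^i|}k\Big)^2 .
\]
Thus $C$ is the sum of the Casimir eigenvalues of the corresponding representations of $\SL_k$.

\begin{theorem}\label{th:asymp}
Fix $k\ge2$ and $w\ge1$. Uniformly over all Schubert problems with $\la^i_1-\la^i_k\le w$ for every $i$, we have as $L\to\infty$
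\[
E(\la^1,\dots,\la^s)=\frac{\prod_{j=2}^k\Gamma(j/2)}{(2\pi)^{(k-1)/2}}
\Big(\frac{2k(k-1)}L\Big)^{\frac{k(k-1)}4}\Big(\frac LC\Big)^{\frac{(k-1)(k+2)}4}
\prod_{i=1}^s\dd_{\la^i}\ \big(1+O(L^{-1})\big).
\]
\end{theorem}

\begin{example}
For $k=2$ and $2m/a$ copies of the diagram $(a)$, with $a$ fixed, the leading term is
\[
\frac2{(a+2)\sqrt{\pi m}}\left(\frac{\sqrt\pi\,\Gamma(\frac a2+1)}{\Gamma(\frac{a+1}2)}\right)^{2m/a}.
\]
For $a=1$ this is $\frac23(\pi m)^{-1/2}(\pi^2/4)^m$, as found in \cite{BL}. For $a=2$ it says that on average about $2^{m-1}/\sqrt{\pi m}$ real lines of $\R\mathrm P^{m+1}$ meet $m$ random subspaces of codimension three. For $k=3$ and single boxes we get $\frac{9\sqrt3}{32\sqrt{2\pi}}\,8^m m^{-3/2}$, in agreement with \cite{LM}.
\end{example}

\begin{remark}
Algebras of invariant valuations have been computed for groups acting transitively on the sphere, where they are finite dimensional; see \cite{Fu,BF11,BS,KW}. The description of smooth valuations by differential forms, with convolution as the wedge product, is due to Bernig and Fu \cite{BF06}. Berndtsson \cite{Be} expressed it through the superforms of Lagerberg \cite{La}. Section~\ref{sec:classes} adapts this known description to zonoid classes. The passage to the supermatrix $(Q,\Psi,\Theta)$ and the compact contour of Section~\ref{sec:asymp} follow the superbosonization method of Littelmann, Sommers and Zirnbauer \cite{LSZ}. Theorem~\ref{th:ring}(1) is an invariant analogue, uniform in $m$, of Knoerr's representation of smooth valuations by finitely many mixed volumes \cite{Kn}.
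\end{remark}

\subsection*{Organization}
Section~\ref{sec:classes} turns zonoid classes into currents. In Section~\ref{sec:ring} we take invariants and prove Theorem~\ref{th:ring}. Section~\ref{sec:schubert} treats Schubert classes, and Section~\ref{sec:asymp} contains the proof of Theorem~\ref{th:asymp}.

\section{Zonoid classes as currents}\label{sec:classes}

In this section $V$ is a Euclidean space of dimension $N\ge2$, identified with its dual.

\subsection{Classes of Grassmann zonoids}

Let $\HH(V)=\bigoplus_d\HH^d(V)$ be the algebra of classes of centered Grassmann zonoids. We use the following description from \cite[\S\S3--4]{BBLM}.

For a tuple $\xi=(\xi_1,\dots,\xi_d)$ in $V$, let $\|\xi\|:=\|\xi_1\wedge\dots\wedge\xi_d\|$. A random tuple with $\EE\|\xi\|<\infty$ defines a class $[\xi]\in\HH^d(V)$ of length $\EE\|\xi\|$. We also write $\EE$ for integration against a finite signed measure. Then every class has the form $[\xi]$ with orthonormal tuples $\xi$. It is \emph{smooth} if the span of $\xi$ can be given a smooth density. The product concatenates independent tuples, and linear maps induce algebra homomorphisms. By Klain's theorem, $[\xi]=0$ if and only if
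\begin{equation}\label{eq:klain}
\EE\,\|\xi\|\vol_{N-d}(K|\xi^\perp)=0\quad\text{for all convex bodies }K,
\end{equation}
where $K|\xi^\perp$ is the orthogonal projection.

We have $R_{k,m}=\HH(\R^{k\times m})^{\OO(k)\times\OO(m)}$. The pullback $R_{k,m'}\to R_{k,m}$ is the map $\pr_*$ induced by deleting the last $m'-m$ columns.

\subsection{The current of a class}

Let $\theta^1,\theta^2$ be two vectors of $N$ anticommuting variables. A \emph{form} is a polynomial in $\theta^1,\theta^2$ whose coefficients are functions of $x\in V$. A \emph{current} has locally finite measures as coefficients. Let $\int\mathrm d\theta$ extract the coefficient of $\prod_i\theta^1_i\theta^2_i$, so that
\begin{equation}\label{eq:det2}
\int\mathrm d\theta\ \prod_{i=1}^N\langle\xi_i,\theta^1\rangle\langle\xi_i,\theta^2\rangle=\det(\xi)^2 .
\end{equation}
Put $d_a:=\theta^a\cdot\partial_x$, $\iota_a:=x\cdot\partial_{\theta^a}$ and $\Delta:=d_1d_2$. Then
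\begin{equation}\label{eq:comm}
\iota_ad_b+d_b\iota_a=\delta_{ab}\,x\cdot\partial_x+\theta^b\cdot\partial_{\theta^a}.
\end{equation}
Hence a current killed by $d_1,d_2,\iota_1,\iota_2$ is invariant under the group $\SL_2$ acting on the index $a$. It is a sum of components of bidegree $(d,d)$ whose coefficients are homogeneous of degree $-d$. Let $\cV^d$ be the space of smooth such forms on $V\setminus0$ of bidegree $(d,d)$. For instance, $\Delta h\in\cV^1$ if $h$ is smooth on $V\setminus0$ and $1$-homogeneous.

For a tuple $\xi$ and $y\in\R^d$ define
\[
\delta_{\xi,y}:=\prod_{i=1}^d\delta(\langle\xi_i,x\rangle-y_i)\,\langle\xi_i,\theta^1\rangle\langle\xi_i,\theta^2\rangle,\qquad\delta_\xi:=\delta_{\xi,0}.
\]
We set $\delta_{\xi,y}=0$ if $\|\xi\|=0$. The coefficients of $\delta_{\xi,y}$ are bounded by $\|\xi\|$ times the Lebesgue measure of an affine subspace, and they depend weakly continuously on $y$. This justifies dominated convergence below. The current $\delta_\xi$ is killed by the four operators. For $\alpha=[\xi]$ put
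\[
T(\alpha):=\EE\,\delta_\xi .
\]

\begin{proposition}\label{prop:T}
The map $T$ is well defined and injective on $\HH(V)$. For $d<N$ it is a bijection from the smooth classes of degree $d$ onto the elements of $\cV^d$ with even coefficients, and $T(\alpha)$ has no mass at the origin.
\end{proposition}

\begin{proof}
Degree $0$ is trivial. In degree $N$ the current $T(\alpha)$ is $\ell(\alpha)$ times a fixed point mass. So let $0<d<N$ and $p:=N-d$. The last assertion is clear.

Let $\omega$ be a current on $V\setminus0$ of bidegree $(d,d)$ killed by the four operators. For smooth $1$-homogeneous functions $h_0,\dots,h_{p-1}$ on $V\setminus 0$ define
\[
[\omega;h_0,\dots,h_{p-1}]:=\int_{S^{N-1}}h_0\int\mathrm d\theta\ \langle x,\theta^1\rangle\langle x,\theta^2\rangle\,\omega\,\Delta h_1\cdots\Delta h_{p-1}.
\]

\emph{Step 1: the brackets determine $\omega$.} On the sphere write $\omega=t(x)\mu$ with a positive measure $\mu$. For $\mu$-almost all $x$, the value $t(x)$ is an $\SL_2$-invariant element of $\Lambda^dx^\perp\otimes\Lambda^dx^\perp$. As $q$ runs over a basis of quadratic forms, the Hessians of $q(x)/|x|$ span all symmetric forms on $x^\perp$. If all brackets vanish, then $t(x)$ therefore annihilates every product of $p-1$ forms of rank one. This means that $t(x)$ is orthogonal to $e\otimes e$ for all simple $e\in\Lambda^dx^\perp$. By the skew Cauchy formula the $\SL_2$-invariants form an irreducible $\mathrm{GL}(x^\perp)$-module, so they are spanned by these tensors. Hence $t(x)=0$.

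\emph{Step 2: injectivity.} Let $h_i$ be the support function of a smooth, positively curved body $K_i$. The integral formula for mixed volumes in $\xi^\perp$ gives
\begin{equation}\label{eq:MV}
[\delta_\xi;h_0,\dots,h_{p-1}]=p!\,\|\xi\|\,\mathrm{MV}(K_0|\xi^\perp,\dots,K_{p-1}|\xi^\perp).
\end{equation}
Every $h_i$ is a difference of such support functions. By Step 1, polarization and \eqref{eq:klain}, we have $\EE\delta_\xi=0$ if and only if $[\xi]=0$.

\emph{Step 3: smooth classes.} If $\alpha$ is smooth, then $T(\alpha)$ is the average of a homogeneous current against a smooth function on $\OO(V)$. Since $\OO(V)$ is transitive on the sphere, $T(\alpha)$ is an even element of $\cV^d$.

Conversely, let $\omega\in\cV^d$ be even. We first show that the bracket is symmetric in the $h_i$. Let $p\ge2$ and $\omega':=\omega\,\Delta h_2\cdots\Delta h_{p-1}$. For $i=0,1$ choose a smooth function $u_i$ that vanishes near $0$ and equals $h_i$ outside a compact set. The form $\omega'\Delta u_0\Delta u_1$ has compact support, because $\cV^N=0$. Integration by parts shows that its integral does not depend on the choices. Take $u_0=c(|x|)h_0$, and $u_1=h_1$ on the support of $u_0$. Then only the second radial derivative of $u_0$ contributes, and the integral equals $[\omega;h_0,\dots,h_{p-1}]\int_0^\infty(rc)''\,\mathrm dr$. The last factor is $1$. This proves the symmetry.

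Now put $\phi(K):=\frac1{p!}[\omega;h_K,\dots,h_K]$. The integrand is $h_K(x)=\langle\nabla h_K(x),x\rangle$ times a smooth combination of minors of the Hessian of $h_K$. Thus $\phi$ is the integral of a smooth differential form over the normal cycle of $K$. It is even and $p$-homogeneous. It is also translation invariant, since a bracket with a linear argument vanishes: by symmetry if $p\ge2$, and by parity if $p=1$.

A translation invariant valuation given by a smooth form on the normal cycle is smooth \cite{Al06}. A smooth even valuation of degree $p$ has the form $\int\vol_p(K|F)\,\mathrm d\mu(F)$ with a smooth density $\mu$ \cite{AB,Al03}. Passing to the complements $F^\perp$ gives a smooth class $\alpha$. By \eqref{eq:MV} and symmetry, $T(\alpha)$ and $\omega$ have the same brackets, so they are equal.
\end{proof}

\subsection{Products and restrictions}

Let $\rho_\eps$ be the centered Gaussian density of variance $\eps^2$ in each coordinate. With a standard Gaussian $y\in\R^d$ we have
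\begin{equation}\label{eq:moll}
T_\eps(\xi):=\EE\prod_{i=1}^d\rho_\eps(\langle\xi_i,x\rangle)\langle\xi_i,\theta^1\rangle\langle\xi_i,\theta^2\rangle=\EE\,\delta_{\xi,\eps y}\ \longrightarrow\ T([\xi])\qquad(\eps\to0).
\end{equation}
For orthonormal tuples, $T_\eps(\xi)$ is the convolution $T([\xi])*\rho_\eps$. It converges locally uniformly wherever $T([\xi])$ is continuous.

\begin{lemma}\label{le:calc}
\begin{enumerate}
\item For all classes, $T(\alpha\alpha')=\lim_{\eps\to0}(T(\alpha)*\rho_\eps)(T(\alpha')*\rho_\eps)$. In particular, $T(\alpha\alpha')=T(\alpha)T(\alpha')$ on any open set where both factors are continuous.
\item Let $\pr\colon V'\to V$ be the orthogonal projection onto a subspace, $\alpha\in\HH^d(V')$ and $x_0\in V'$. Suppose that $T(\alpha)$ is continuous near $V+tx_0$ for all $t>0$, and let $\omega_t$ be its restriction to $V+tx_0$, viewed as a form on $V$. Then $\omega_t\to T(\pr_*\alpha)$ as $t\to0$. If $d=\dim V$, then $\int_V\int\mathrm d\theta\,\omega_t$ converges absolutely and equals $\ell(\pr_*\alpha)$.
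\end{enumerate}
\end{lemma}

\begin{proof}
For (1), note that $T_\eps$ is multiplicative under concatenation of independent tuples.

For (2), write $\alpha=[\xi]$ with orthonormal tuples and put $z:=(\langle\xi_i,x_0\rangle)_i$. The restriction of $T_\eps(\xi)$ is $\EE\,\delta_{\pr\xi,\,\eps y-tz}$. Letting $\eps\to0$ gives $\omega_t=\EE\,\delta_{\pr\xi,-tz}$, which tends to $T(\pr_*\alpha)$. If $d=\dim V$, each $\delta_{\pr\xi,-tz}$ is a point mass of weight $\|\pr\xi\|$, by \eqref{eq:det2}.
\end{proof}

\section{The structure of the ring}\label{sec:ring}

From now on $V=\R^{k\times m}$ and $N=km$. We write $X$ for a point of $V$ and view $\theta=(\theta^1,\theta^2)$ as a $2k\times m$ matrix. Let $\cO_k^\circ\supset\cO_k$ be the algebra with coefficients smooth on the open cone $Q>0$. The \emph{body} of $f\in\cO_k^\circ$ is obtained by setting $\Psi=0$.

\subsection{The substitution}

We define
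\[
j_mf:=f(XX^T,\ \theta X^T,\ \theta\theta^T).
\]
This is an $\OO(m)$-invariant form on $V\setminus0$ if $f\in\cO_k$, and on the matrices of rank $k$ if $f\in\cO_k^\circ$. The formulas \eqref{eq:ops} say that $j_m$ commutes with $d_a$ and $\iota_a$.

\begin{lemma}\label{le:subst}
Let $f\in\cO_k^\circ$ and $r:=m-k$. At a point $X$ with $XX^T=Q>0$ we have
\begin{equation}\label{eq:top}
\int\mathrm d\theta\ j_mf=\Big[\int\mathrm d\chi\ \Pf(\partial_\Theta)^rf^\sharp\Big]_{\Theta=0}.
\end{equation}
Moreover, $j_mf$ vanishes at $X$ if and only if all coefficients of $f^\sharp(Q,\cdot,\cdot)$ with respect to $\chi$ lie in $J_r$. In particular, $j_m$ is injective in degrees at most $m-k$.
\end{lemma}

\begin{proof}
By invariance we may take $X=(Q^{1/2},0)$. Split $\theta=(\chi,\zeta)$, where $\zeta$ has $r$ columns. Then $j_mf=f^\sharp(Q,\chi,\zeta\zeta^T)$. Formula \eqref{eq:top} follows from
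\[
\int\mathrm d\zeta\ \exp\Big(\sum_{\alpha<\beta}A_{\alpha\beta}(\zeta\zeta^T)_{\alpha\beta}\Big)=\Pf(A)^r .
\]

It remains to find the kernel of $\Theta\mapsto\zeta\zeta^T$. As a $\mathrm{GL}_{2k}$-module, $\R[\Theta]$ is the multiplicity free sum of the Schur modules $S_\mu$ whose diagrams have columns of even length. It maps onto the $\OO(r)$-invariants of the exterior algebra in $\zeta$, and these are the sum of those $S_\mu$ with $\mu_1\le r$ \cite{Ho}. The ideal generated by one summand is the sum of all summands whose diagrams contain its diagram \cite{AD}. Hence the kernel is generated by $S_{(r+1,r+1)}$, which is the span of the $(v^T\Theta v')^{r+1}$.
\end{proof}

Consequently, operator identities such as \eqref{eq:comm} hold in $\cO_k^\circ$. There $x\cdot\partial_x$ becomes the Euler operator for which $Q,\Psi,\Theta$ have \emph{weights} $2,1,0$.

\subsection{Relations and length}

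Let $\cB_k^d$ consist of those $f\in\cO_k^\circ$ of degree $d$ such that, for all large $m'$, there is $\alpha\in R^d_{k,m'}$ with
\[
T(\alpha)=(2\pi)^{-d}j_{m'}f\quad\text{on the matrices of rank }k.
\]
By Lemma~\ref{le:calc}(1), $\cB_k:=\bigoplus_d\cB_k^d$ is an algebra. It contains $\cA_k$ by Proposition~\ref{prop:T}: the form $j_{m'}f$ is even, and the corresponding class is invariant because $T$ is injective and equivariant.

For $f\in\cB_k^d$ and large $m'\ge m+k$ we put $\pi_m(f):=\pr_*\alpha$. Apply Lemma~\ref{le:calc}(2) with $x_0=(0,I_k,0)$, where the first block has $m$ columns. This gives
\begin{equation}\label{eq:pi}
T(\pi_mf)=(2\pi)^{-d}\lim_{\eps\to0}j_mf_\eps .
\end{equation}
Hence $\pi_m$ does not depend on the choices. It is a homomorphism of graded algebras and is compatible with pullbacks.

\begin{proof}[Proof of Theorem~\ref{th:ring}(2) and (3)]
Let $f\in\cA_k$ have degree $d<km$. By \eqref{eq:pi}, $T(\pi_mf)=(2\pi)^{-d}j_mf$ on $V\setminus0$. By Proposition~\ref{prop:T}, the class $\pi_mf$ is smooth, and it vanishes if and only if $j_mf=0$. Matrices of rank $k$ are dense, so Lemma~\ref{le:subst} gives (2).

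We prove (3) for every $f\in\cB_k^{km}$. Lemma~\ref{le:calc}(2) gives $\ell(\pi_mf)=(2\pi)^{-km}\int_V\int\mathrm d\theta\,j_mf_1$. Now use \eqref{eq:top}, Wishart's formula
\begin{equation}\label{eq:wishart}
\int_VF(XX^T)\,\mathrm dX=\frac{\pi^{km/2}}{\Gamma_k(m/2)}\int_{Q>0}F(Q)(\det Q)^{\frac{m-k-1}2}\prod_{i\le j}\mathrm dQ_{ij},
\end{equation}
and $\vol(G(k,m))=\pi^{km/2}\prod_{i=1}^k\Gamma(\frac i2)/\Gamma(\frac{m+i}2)$.
\end{proof}

\subsection{Potentials and surjectivity}

Let $\cK^d$ be the space of $\OO(k)\times\SL_2$-invariant $\eta\in\cO_k$ of degree $d$ and weight $1-d$ with $\iota_1\eta=\iota_2\eta=0$. We call them \emph{potentials}. By \eqref{eq:comm},
\[
\iota_1d_1d_2\eta=(x\cdot\partial_x+\theta^1\cdot\partial_{\theta^1})d_2\eta-d_1(\theta^2\cdot\partial_{\theta^1})\eta=0,
\]
and similarly for $\iota_2$. Thus $\Delta\cK^d\subseteq\cA_k^{d+1}$. The sum $\cK:=\bigoplus_d\cK^d$ is an $\cA_k$-module, and $\Delta$ is $\cA_k$-linear.

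Put $\tau^a:=\tr\Psi^a/\tr Q$, so that $\iota_a\tau^b=\delta_{ab}$. The operator
\begin{equation}\label{eq:hor}
\eta\mapsto\iota_2\iota_1(\tau^1\tau^2\eta)
\end{equation}
is an equivariant projection onto $\ker\iota_1\cap\ker\iota_2$. It preserves degree and weight, and it is the identity modulo $\tau^1,\tau^2$.

We need two facts about representations of compact groups. A smooth invariant function is a smooth function of generators of the invariant polynomials \cite{Sc}. A smooth equivariant map is a combination of polynomial equivariant maps with smooth invariant coefficients \cite{Po}.

\begin{lemma}\label{le:pot}
For $\alpha\in R^\sm_{k,m}$ of degree $0<d<km$ there is $\eta\in\cK^{d-1}$ with $T(\alpha)=j_m\Delta\eta$.
\end{lemma}

\begin{proof}
Write $\alpha=[\xi]$, where the orthonormal tuple $\xi$ has a smooth invariant density on the Stiefel manifold. Put
\[
\eta_0:=\tfrac12\,\EE\,|\langle\xi_1,X\rangle|\,\delta_{(\xi_2,\dots,\xi_d)} .
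\]
This form is smooth on $V\setminus0$, by the averaging argument in Proposition~\ref{prop:T}. It has the defining properties of a potential, and $\Delta\eta_0=T(\alpha)$.

By the first fundamental theorem for $\OO(m)$, the polynomial invariant forms are generated by $XX^T$, $\theta X^T$ and $\theta\theta^T$. Applying \cite{Sc,Po} to a radial cutoff of $\eta_0$, we find $\eta\in\cO_k$ of degree $d-1$ with $j_m\eta=\eta_0$ on the unit sphere. Restrict its coefficients to $\tr Q=1$ and extend them so that $\eta$ has weight $2-d$. Then $j_m\eta=\eta_0$ on $V\setminus0$. Finally, project $\eta$ onto the $\OO(k)\times\SL_2$-invariants and apply \eqref{eq:hor}. Neither operation changes $j_m\eta$.
\end{proof}

Thus $\pi_m$ maps $\cA_k$ onto $R^\sm_{k,m}$ in degrees below $km$. In degree $km$ the ring is spanned by a power of the class of the unit ball, which is smooth, so $\pi_m$ is onto there as well. Taking $m$ large and using Lemma~\ref{le:subst}, we also obtain
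\begin{equation}\label{eq:exact}
\cA_k^d=\Delta\cK^{d-1}\qquad(d>0).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:pullback}]
We have $\pr_*\pi_{m'}=\pi_m$, and $\pi_m$ is injective in degrees at most $m-k$. This gives the assertions on smooth classes. Smooth invariant densities are weak-$*$ dense among invariant measures, by convolution with a central approximate identity on $\OO(V)$.
\end{proof}

\subsection{Generators}

\begin{proof}[Proof of Theorem~\ref{th:ring}(1)]
Restrict $\cO_k$ to the slice $\tr Q=1$, $\tr\Psi^1=\tr\Psi^2=0$, and let $\cS$ be the algebra of $\OO(k)\times\SL_2$-invariants on this slice. By \eqref{eq:hor}, restriction is an isomorphism $\cK\to\cS$ of $\cA_k$-modules.

Let $\cS_{\rm pol}\subset\cS$ consist of the elements with polynomial coefficients. It is a finitely generated commutative algebra by Hilbert's theorem. By \cite{Po}, it generates $\cS$ over the smooth invariant functions of $Q$. Let $\cA_{\rm pol}$ consist of the elements of $\cA_k$ that restrict into $\cS_{\rm pol}$. We claim:

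\smallskip
\emph{If the bodies of all elements of $\cA_{\rm pol}$ of positive degree vanish at a complex point $(Q,\Theta)$ with $\tr Q=1$, then so do the bodies of all elements of $\cS_{\rm pol}$ of positive degree.}
\smallskip

Assume the claim. By the Nullstellensatz, a finite set $\mathcal G\subset\cA_{\rm pol}$ of homogeneous elements of positive degree generates an ideal of $\cS_{\rm pol}$ that contains all elements of large degree. By induction on the degree, $\cS_{\rm pol}$ is a finite module over $\cS_{\rm pol}^0[\mathcal G]$. Let $\mathcal E\subset\cK$ correspond to a finite set of homogeneous generators. Then $\cK$ is generated over $\R[\mathcal G]$ by the elements $u\eta$ in the statement, and \eqref{eq:exact} finishes the proof.

To prove the claim, put
\[
Z:=\Theta^{12}+(\Theta^{12})^T,\qquad F^{ab}:=\Theta^{ab}+\Theta^{ba},\qquad\Phi^a:=\Psi^a-(\Psi^a)^T .
\]
The matrices $Z$ and $F^{ab}$ determine $\Theta$. We have $\Delta Q=Z$, $d_a\Phi^b=-F^{ab}$ and $\iota_a\Phi^b=0$. Each entry $F_{ij}$ is a vector in the three dimensional representation of $\SL_2$. The invariant inner products of these vectors are
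\[
\Xi_{ij,pq}:=2F^{12}_{ij}F^{12}_{pq}-F^{11}_{ij}F^{22}_{pq}-F^{22}_{ij}F^{11}_{pq}.
\]
For a homogeneous polynomial $P(Q)$ of degree $n$, consider
\[
\Delta\big(P\,(\tr Q)^{\frac12-n}\big),\qquad
\Delta\big(P\,(\tr Q)^{-1-n}(\Phi^1_{ij}\Phi^2_{pq}-\Phi^2_{ij}\Phi^1_{pq})\big).
\]
These are killed by the four operators, so $\OO(k)$-invariant polynomials in them lie in $\cA_{\rm pol}$. Their bodies on the slice are $\mathrm dP_Q(Z)+(\frac12-n)P\tr Z$ and $P\,\Xi_{ij,pq}$.

At the point in the claim, the case $n=0$ gives $\tr Z=0$. Therefore, for every $n\ge1$, the pair $(Q^{n-1}Z,\ Q^n\otimes\Xi)$ lies in the nullcone of $\OO(k,\C)$. Here the products are taken in the symmetric algebra of the space of symmetric matrices.

If $Z=\Xi=0$, skip to the last paragraph of the proof. Otherwise, by the Hilbert--Mumford criterion, there is for each $n$ a conjugate of $(Q,Z,\Xi)$ whose weight polytopes $P_Q,P_Z,P_\Xi$ satisfy
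\[
0\notin\conv\big(((n-1)P_Q+P_Z)\cup(nP_Q+P_\Xi)\big).
\]
We have $0\in P_Q$ because $\tr Q\ne0$. Hence $0\notin(n-1)P_Q+\conv(P_Z\cup P_\Xi)$. There are finitely many possible triples of polytopes, so one of them occurs for infinitely many $n$. For that triple, $0$ is not in the closed polyhedron $\R_{\ge0}P_Q+\conv(P_Z\cup P_\Xi)$. A separating rational functional gives a one parameter subgroup along which $Q$ converges and $Z,\Xi$ tend to zero.

Finally, take the body of an element of $\cS_{\rm pol}$ of positive degree, and a component of it that is homogeneous in $F$. By the first fundamental theorem for $\mathrm{SO}(3)$, the square of this component is a polynomial in $Q,Z,\Xi$ that vanishes for $Z=\Xi=0$. It is constant on the orbit of our point, hence zero there. This proves the claim.
\end{proof}

\section{Schubert classes}\label{sec:schubert}

By \cite[\S8.1]{BBLM}, the Schubert class is
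\begin{equation}\label{eq:vla}
[\Omega_\la]_\EE=\frac{\vol(\Omega_\la)}{\vol(G(k,m))}\,\big[(u_i\otimes v_j)_{(i,j)\in\la}\big],
\end{equation}
where $(u_i)$ and $(v_j)$ are independent uniform orthonormal bases of $\R^k$ and $\R^m$. We first compute the volume and then replace the $v_j$ by Gaussian vectors.

\subsection{Volumes of Schubert varieties}

We use the Gindikin--Karpelevich formula \cite[Ch.~IV, \S6]{He}. Let $n$ range over the lower unitriangular matrices whose entry $(b,a)$, $a<b$, may be nonzero only for inversions $(a,b)$ of a given permutation. Let $r_a(n)>0$ be the diagonal entries of the triangular factor in the QR decomposition of $n$. If $\nu_a>\nu_b$ for all inversions, then
\[
\int\prod_ar_a(n)^{a-\nu_a}\,\mathrm dn=\prod_{(a,b)}\frac{\sqrt{2\pi}}{\gamma(\nu_a-\nu_b)},
\]
where the right hand product runs over the inversions.

\begin{lemma}\label{le:vol}
We have $\vol(\Omega_\la)=\prod_l\sqrt{2\pi}/\gamma(l)$, where $l$ runs over the hook lengths of the complement of $\la$ in $[k]\times[m]$, rotated to a Young diagram.
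\end{lemma}

\begin{proof}
Put $\mu_i:=m-\la_i$ and $\mu'_j:=\#\{i\mid\mu_i\ge j\}$. The Schubert cell consists of the spans of the first $k$ columns of $n(Y)=\left(\begin{smallmatrix}I&0\\Y&I\end{smallmatrix}\right)$, where $Y\in\R^{m\times k}$ and $Y_{ji}=0$ for $j>\mu_i$. The positions of the free entries form the inversion set of a Grassmannian permutation.

Write $n(Y)$ as an orthogonal matrix times an upper triangular matrix with diagonal blocks $B_1,B_2$. Since $n(Y+Y')=n(Y)n(Y')$, the derivative of the parametrization is $Y'\mapsto B_2Y'B_1^{-1}$, followed by an isometry. This map preserves the space of admissible $Y'$ and is triangular on it. Its determinant is $\prod_ir_i^{-\mu_i}\prod_jr_{k+j}^{\mu'_j}$.

We may thus apply the formula with $\nu_i=\mu_i+i$ and $\nu_{k+j}=k+j-\mu'_j$. For $j\le\mu_i$, the difference $\nu_i-\nu_{k+j}=(\mu_i-j)+(\mu'_j-k+i)$ is the hook length of the corresponding box.
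\end{proof}

Put $n_i:=\mu_i+i-1$. The hook lengths in the row of length $\mu_i$ are $1,\dots,n_i$ with the numbers $n_i-n_j$, $j<i$, removed. Comparing with the empty diagram $\la$, we obtain
\begin{equation}\label{eq:ratio}
\frac{\vol(\Omega_\la)}{\vol(G(k,m))}=(2\pi)^{-|\la|/2}\,\dd_\la\prod_{(i,j)\in\la}\gamma(m-j+i).
\end{equation}

\subsection{A Gaussian description}

Let $g_1,g_2,\dots\in\R^m$ be independent standard Gaussian vectors, and let $\xi^\la:=(u_i\otimes g_j)_{(i,j)\in\la}$. The spaces $U_j=\mathrm{span}\{u_i\mid i\le\la'_j\}$ decrease with $j$. Orthogonalizing the $g_j$ therefore multiplies the wedge product in \eqref{eq:vla} by $\prod_jt_j^{\la'_j}$. Here the Gram--Schmidt lengths $t_j$ are independent of each other and of the resulting frame, and $t_j$ is the length of a standard Gaussian vector in $\R^{m-j+1}$. We have $\EE\,t_j^q=\prod_{i=1}^q\gamma(m-j+i)$. With \eqref{eq:ratio} this gives
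\begin{equation}\label{eq:gauss}
[\Omega_\la]_\EE=(2\pi)^{-|\la|/2}\,\dd_\la\,[\xi^\la].
\end{equation}
Both sides vanish if $\la_1>m$.

\begin{proof}[Proof of Theorem~\ref{th:schubert}]
Consider one column of $\la$, with $q=\dim U$. Let $Y$ be the $q\times m$ matrix with rows $u_i^TX$, so that $YY^T=Q_U$. Weighting the law of $g$ by $\rho_\eps(Yg)$ gives a centered Gaussian measure with
\[
\text{mass }\ (2\pi)^{-q/2}\det(Q_U+\eps^2I)^{-1/2},\qquad
\text{covariance }\ I-Y^T(Q_U+\eps^2I)^{-1}Y .
\]
By Wick's formula, the mean of $\prod_{i\le q}(u_i^T\theta^1g)(u_i^T\theta^2g)$ for this covariance is the Pfaffian of $\Theta_U-\Psi_U(Q_U+\eps^2I)^{-1}\Psi_U^T$. The $g_j$ are independent, so
\[
T_\eps(\xi^\la)=(2\pi)^{-|\la|/2}\,j_m(\sigma_\la)_\eps .
\]
Let $\eps\to0$ in \eqref{eq:moll} and use \eqref{eq:gauss}. This shows that $\sigma_\la\in\cB_k$. By \eqref{eq:pi} and the injectivity of $T$, it also shows that $[\Omega_\la]_\EE=\dd_\la\pi_m(\sigma_\la)$. The formula for $E$ follows from \eqref{eq:count} and Theorem~\ref{th:ring}(3), which we proved on all of $\cB_k$.
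\end{proof}

\subsection{Identities between Schubert classes}

\begin{proof}[Proof of Corollary~\ref{cor:relations}]
An identity among the $\dd_\la\sigma_\la$ is preserved by $\pi_m$. Conversely, if $f\in\cB_k$ and $\pi_mf=0$ for all $m$, then $j_mf=0$ for all $m$ by \eqref{eq:pi}. Hence $f=0$ by Lemma~\ref{le:subst}.

For the second assertion, let $U^{(q)}$ be the span of the first $q$ columns of $h$. Consider the smooth affine variety
\[
\{(h,y_1,\dots,y_k)\mid h\in\OO(k),\ y_q^2=\det Q_{U^{(q)}}\ne0\}
\]
over the field $\R(Q)$ of rational functions in $Q$. The body of $\sigma_\la$ is a polynomial in $\Theta$. Its coefficients are integrals of regular forms of top degree on this variety over the compact cycle where $h$ is real and all $y_q>0$. Exact forms have integral zero, and algebraic de Rham cohomology is finite dimensional \cite{Gr}. So these coefficients span a finite dimensional $\R(Q)$-vector space, as $\la$ ranges over all diagrams.

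The coefficients are analytic on the connected cone $Q>0$. Hence all the bodies lie in one field of finite transcendence degree over $\R$, say $c(k)-1$. For any $c(k)$ of the functions $\dd_\la\sigma_\la$, some nonzero polynomial $P$ in them has body zero. This element is even and there are only $2k^2$ odd variables, so $P^{k^2+1}$ vanishes on these functions.
\end{proof}

\begin{example}
For $k=2$ the body of $\sigma_{(a)}$ is the mean of $(\frac12u^TZu)^a(u^TQu)^{-a/2}$ over the unit circle. For even $a$ this is an algebraic function of the six entries of $(Q,Z)$. It is invariant under $\OO(2)$ and under $(Q,Z)\mapsto(t^2Q,tZ)$, which leaves four parameters. So the Schubert classes of $(2),(4),(6),(8),(10)$ satisfy one nonzero polynomial identity in all Grassmannians of lines.
\end{example}

\section{The asymptotic number of real solutions}\label{sec:asymp}

We now prove Theorem~\ref{th:asymp}. Constants may depend on $k$ and $w$. Put
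\[
n_+:=\tfrac12(k-1)(k+2),\qquad n_-:=\tfrac12k(k-1),
\]
the dimensions of the spaces of traceless symmetric and of skew symmetric $k\times k$ matrices.

\subsection{Comparison with a Gaussian matrix}

Let $A$ be the $N\times N$ matrix whose rows are the entries of independent tuples $\xi^{\la^1},\dots,\xi^{\la^s}$. By \eqref{eq:count}, \eqref{eq:gauss} and Lemma~\ref{le:vol},
\begin{equation}\label{eq:EA}
E(\la^1,\dots,\la^s)=\frac{\prod_i\dd_{\la^i}}{\prod_{i\le k,\,j\le m}\gamma(i+j-1)}\ \EE|\det A| .
\end{equation}
A column of height $k$ in some diagram contributes the rows $\R^k\otimes g$. These give the factor $\EE|g|^k=\prod_{i\le k}\gamma(m+i-1)$ and project the other rows onto $\R^k\otimes g^\perp$. So deleting this column and replacing $m$ by $m-1$ changes none of $E$, $L$, $C$, $\dd_{\la^i}$. We may therefore assume that all diagrams are nonempty, with $\la^i_k=0$ and $\la^i_1\le w$. Then $s$, $L$ and $C$ are all of order $m$.

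Let $A_0$ have independent centered Gaussian entries of variance $1/k$. Then $\EE|\det A_0|=k^{-N/2}\prod_{l\le N}\gamma(l)$, and Stirling's formula gives
\begin{equation}\label{eq:A0}
\frac{\EE|\det A_0|}{\prod_{i,j}\gamma(i+j-1)}
=\frac{\prod_{j=2}^k\Gamma(j/2)}{(2\pi)^{(k-1)/2}}\Big(\frac2m\Big)^{n_-/2}\big(1+O(m^{-1})\big).
\end{equation}
In view of \eqref{eq:EA} and \eqref{eq:A0}, it remains to prove that
\begin{equation}\label{eq:goal}
\frac{\EE|\det A|}{\EE|\det A_0|}=\Big(\frac LC\Big)^{n_+/2}\Big(\frac{2n_-m}L\Big)^{n_-/2}\big(1+O(m^{-1})\big).
\end{equation}

\subsection{An integral over a fixed space}

We use a scale invariant variant of \eqref{eq:I}. Let $\xi_1$ be the first row of $A$, and let $A'$ consist of the other rows.

\begin{lemma}\label{le:rank}
For large $m$, almost surely every nonzero $X\in\ker A'$ has rank $k$.
\end{lemma}

\begin{proof}
Let $W\subset\R^k$ have dimension $0<r<k$. Outside a proper algebraic subset of flags, $W$ projects with rank $\min(r,\dim U)$ onto every member $U$ of the flag. The spaces $W$ have fewer than $k^2$ parameters. So for almost all $s$-tuples of flags, every $W$ fails this condition for fewer than $k^2$ of them.

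Fix such flags, and let $X$ have column space $W$. Since $\min(r,\dim U)\ge r\dim U/(k-1)$, the equation $A'X=0$ imposes at least $rkm/(k-1)-O(1)$ independent linear conditions on the Gaussian vectors. For large $m$ this exceeds the dimension $r(k+m-r)$ of the set of matrices of rank $r$.
\end{proof}

The same conclusion is clear for $A_0$. Put $D(X):=\det(XX^T)^{1/(2k)}$. If $\ker A'$ is spanned by $X$ and $D(X)=1$, then Euler's identity gives
\[
|\det A|=|\langle\xi_1,X\rangle|\,|\det(\nabla D,A')| .
\]
For fixed flags, the Gaussian field $X\mapsto A'X$ is nondegenerate at each matrix of rank $k$. The weighted Kac--Rice formula \cite[Ch.~6]{AW} on the hypersurface $D=1$, together with \eqref{eq:det2}, yields
\begin{equation}\label{eq:KR}
2\,\EE|\det A|=\int_V\delta(D-1)\int\mathrm d\theta\ d_1D\,d_2D\ \EE\big[\,|\langle\xi_1,X\rangle|\,\delta_{A'}\big]\,\mathrm dX .
\end{equation}
The integrand is nonnegative after $\int\mathrm d\theta$, so we may average over the flags under the integral.

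As in the proof of Theorem~\ref{th:schubert}, the expectation in \eqref{eq:KR} is $\sqrt{2/\pi}\,(2\pi)^{-(N-1)/2}j_mf$, where
\[
f=\tilde\sigma\,\sigma_{\la^2}\cdots\sigma_{\la^s}.
\]
Here $\tilde\sigma$ is obtained from $\sigma_{\la^1}$ by modifying the factor $e_U$ of the first column. Write $U=\R u_1\oplus U'$. Let $y$ be the component of $u_1^TX$ orthogonal to the $u_i^TX$ with $u_i\in U'$. Conditioned on the equations for $U'$, we have $g=t\,y/|y|+g'$, with $t$ a standard normal variable and $g'$ an independent standard Gaussian vector orthogonal to all $u_i^TX$, $u_i\in U$. The modified factor is
\[
\sqrt{\pi/2}\ |y|\,(\det Q_{U'})^{-1/2}\ \EE\Big[\,|t|\prod_{u_i\in U'}(u_i^T\theta^1g)(u_i^T\theta^2g)\Big].
\]
By Wick's formula, $\tilde\sigma\in\cO_k^\circ$ has the following two properties, and so do the $\sigma_\la$. Its body equals $1$ at $Q=I$, $\Theta=J:=I_k\otimes\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. On $\det Q=1$, its coefficients are bounded by a constant times a power of the condition number $\mathrm{cond}(Q)$.

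For $A_0$ the same formula holds with
\[
f_0=(\tr Q/k)^{1/2}\beta^{N-1},\qquad
\beta:=\frac{\tr\Theta^{12}-\tr\Psi^1\tr\Psi^2/\tr Q}{k\,(\tr Q/k)^{1/2}} .
\]

Let $\mathcal C:=\{uJu^T\mid u\in\mathrm{SU}(2k)\}$ be the manifold of skew symmetric unitary matrices of Pfaffian $1$, with its invariant probability measure. For polynomials $P(\Theta)$ homogeneous of degree $kr$,
\begin{equation}\label{eq:contour}
\Pf(\partial_\Theta)^rP\,(0)=c_{k,r}\int_{\mathcal C}P(\cU)\,\mathrm d\cU,\qquad c_{k,r}>0.
\end{equation}
Indeed, both sides are $\SL_{2k}(\C)$-invariant functionals, and the invariant polynomials of this degree are the multiples of $\Pf^r$. By invariance we may also replace $\cU$ by $Q^t\cU Q^t$, for any real $t$, if $\det Q=1$.

We have $d_aD=\frac1kD\tr(Q^{-1}\Psi^a)$. Applying \eqref{eq:top}, \eqref{eq:wishart} and \eqref{eq:contour} to \eqref{eq:KR}, we find $\EE|\det A|/\EE|\det A_0|=\mathcal J(f)/\mathcal J(f_0)$, where
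\begin{equation}\label{eq:J}
\mathcal J(f):=\int_{\det Q=1}\int_{\mathcal C}\int\mathrm d\chi\ \tr(\chi^1Q^{-1/2})\tr(\chi^2Q^{-1/2})\ f^\sharp(Q,\chi,Q^t\cU Q^t)\ \mathrm d\cU\,\mathrm dQ .
\end{equation}
Here $\mathrm dQ$ is the $\SL_k(\R)$-invariant measure, and $t$ may depend on $Q$. After $\int\mathrm d\chi$ the integrand is homogeneous of degree $k(m-k)$ in $\cU$. It is therefore invariant under $\cU\mapsto z\cU$ with $z^k=1$.

\subsection{Localization}

A compression of a unitary matrix has Pfaffian of modulus at most $1$. For $0<t\le\frac14$ it follows that
\begin{equation}\label{eq:bound}
|\Pf((Q^t\cU Q^t)_U)|\le\det((Q^{2t})_U)\le(\det Q_U)^{2t}.
\end{equation}
The second step is Jensen's inequality in the Cauchy--Binet expansion, taken in an eigenbasis of $Q$.

For $t=\frac14$, the body of $e_U$ thus has modulus at most $1$. Suppose equality holds for all $U$ of some dimension between $1$ and $k-1$. The equality case of Jensen's inequality gives $Q=I$. Then $\cU$ preserves every $U\otimes\C^2$, so its blocks are scalar, and $\cU=zJ$ with $z^k=1$. Hence the body of each $\sigma_{\la^i}$ has modulus less than $1$, except at the $k$ points $(I,zJ)$.

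For large $\mathrm{cond}(Q)$ we take $t=\frac14-\frac\delta2$ with small $\delta>0$. Then the body of $e_U$ has modulus at most $(\det Q_U)^{-\delta}$. Let $q_1\ge\dots\ge q_k$ be the eigenvalues of $Q$ and $0<d=\dim U<k$. Since $\det Q=1$,
\[
\det Q_U\ge q_1\cdots q_d\,M_d(h)^2\ge\mathrm{cond}(Q)^{1/k}M_d(h)^2,
\]
where $M_d(h)$ is the leading minor of $h$ in an eigenbasis of $Q$. These minors have finite negative moments of small order. So for a suitable $\delta$ and all $\mathrm{cond}(Q)$ above a constant $c_0$, the body of each $\sigma_{\la^i}$ has modulus at most $\mathrm{cond}(Q)^{-\delta/(2k)}$. For $\mathrm{cond}(Q)\le c_0$ we keep $t=\frac14$.

Both estimates also hold for $\beta$. Indeed, its body has modulus at most $(\tr Q^{2t}/k)(\tr Q/k)^{-1/2}\le(\tr Q/k)^{2t-1/2}$, with the same equality cases.

The coefficient extracted by $\int\mathrm d\chi$ is a sum of $O(m^{k^2})$ products. In each product all but $k^2+1$ factors are bodies, and the remaining factors grow at most polynomially in $\mathrm{cond}(Q)$. The measure of $\{\mathrm{cond}(Q)\le x\}$ grows polynomially in $x$. Therefore the complement of any fixed neighborhood of the points $(I,zJ)$ contributes $O(e^{-cm})$ to $\mathcal J(f)$ and to $\mathcal J(f_0)$, for some $c>0$. The $k$ points contribute equally, so it suffices to study $(I,J)$.

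\subsection{The Gaussian approximation}

Near $(I,J)$ we use the coordinates
\[
Q=e^{2S},\qquad\cU=Je^{iH},\qquad H=Y\otimes I_2+\sum_{c=1}^3W_c\otimes\mathbf q_c .
\]
Here $S,Y$ are traceless symmetric, the $W_c$ are skew symmetric, and the $\mathbf q_c\in\mathfrak{su}(2)$ are the quaternion units. Then $Q^{1/4}\cU Q^{1/4}=J\exp(S\otimes I_2+iH+O_3)$, where $O_3$ denotes terms of order at least three in $S,Y,W_c,\chi$.

Let $\Pi$ be the projection onto $U$, and put $\langle B,B'\rangle_U:=\tr(\Pi B(I-\Pi)B'^T)$. For any matrix $B$,
\[
\log\det(e^B)_U=\tr(\Pi B)+\tfrac12\tr(\Pi B(I-\Pi)B)+O_3 .
\]
We apply this to both the Pfaffian and the determinant in \eqref{eq:sigma}. At $Q=I$, the odd variables add the compression of $\chi(I-\Pi)\chi^T$ to the matrix in the Pfaffian. This gives
\[
\log e_U^\sharp=i\tr(\Pi Y)-\tfrac12\langle S,S\rangle_U+i\langle S,Y\rangle_U-\tfrac12\langle Y,Y\rangle_U
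-\tfrac12\sum_c\langle W_c,W_c\rangle_U+\langle\chi^1,\chi^2\rangle_U+O_3 .
\]

Let $B_+$ and $B_-$ denote the traceless symmetric and the skew symmetric part of $B$. For a uniform subspace $U$ of dimension $d$, Schur's lemma and a computation of traces give
\[
\EE\langle B,B'\rangle_U=\frac{d(k-d)}2\Big(\frac{\langle B_+,B'_+\rangle}{n_+}+\frac{\langle B_-,B'_-\rangle}{n_-}\Big).
\]
Summed over the columns of $\la$, the numbers $d(k-d)$ add up to $\sum_{p<q}(\la_p-\la_q)$. The linear terms add up to $i\tr(h\,\mathrm{diag}(\la)h^TY)$. This trace has mean zero and variance $\sum_p(\la_p-|\la|/k)^2\,\|Y\|^2/n_+$. Hence $\sum_{i\ge2}\log\sigma^\sharp_{\la^i}$ has no constant or linear part, and its quadratic part is
\begin{equation}\label{eq:quad}
\begin{aligned}
&-\frac{b_+}2\big(\|S\|^2-2i\langle S,Y\rangle+\|Y\|^2\big)-\frac{b_0}2\|Y\|^2-\frac{b_-}2\sum_c\|W_c\|^2\\
&\qquad+b_+\langle\chi^1_+,\chi^2_+\rangle+b_-\langle\chi^1_-,\chi^2_-\rangle,
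\end{aligned}
\end{equation}
with
\[
b_\pm=\frac L{2n_\pm}+O(1),\qquad b_0=\frac{C-L}{n_+}+O(1).
\]
Expanding $\beta$ in the same way shows that $(N-1)\log\beta^\sharp$ has quadratic part \eqref{eq:quad} with $b_\pm=m+O(1)$ and $b_0=0$.

\begin{proof}[Proof of Theorem~\ref{th:asymp}]
Rescale $S,Y,W_c,\chi$ by $m^{-1/2}$ in \eqref{eq:J}. Only finitely many diagrams occur. So the exponent becomes a quadratic form with bounded coefficients, plus $m^{-1/2}$ times a cubic form with bounded coefficients, plus a remainder of order $m^{-1}$. The real part of its body is bounded above by a fixed negative definite form, which dominates the error terms.

The odd variables occur in pairs. Hence the cubic form is odd in $(S,Y,W_c)$, and so are the first corrections to the other factors of the integrand. These terms integrate to zero, and the Gaussian approximation has relative error $O(m^{-1})$.

The variables $\tr\chi^1,\tr\chi^2$ do not occur in \eqref{eq:quad}; they are supplied by the prefactor in \eqref{eq:J}. Up to a nonzero constant that is the same for $f$ and $f_0$, the remaining integrals are as follows:
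\begin{itemize}
\item the variables $(S,Y)$ give $(b_+(2b_++b_0))^{-n_+/2}$;
\item the variables $W_c$ give $b_-^{-3n_-/2}$;
\item the variables $\chi^a_\pm$ give $b_+^{n_+}b_-^{n_-}$.
\end{itemize}
Their product is
\[
\Big(\frac{b_+}{2b_++b_0}\Big)^{n_+/2}b_-^{-n_-/2}.
\]
Up to a factor $1+O(m^{-1})$, this equals $(L/2C)^{n_+/2}(2n_-/L)^{n_-/2}$ for $f$, and $2^{-n_+/2}m^{-n_-/2}$ for $f_0$. The quotient is \eqref{eq:goal}, which completes the proof.
\end{proof}

\begin{remark}
Theorems~\ref{th:ring} and~\ref{th:schubert} hold for all $m\ge k$, whereas Theorem~\ref{th:asymp} needs $k$ and $w$ fixed. Our proofs do not give explicit values for $c(k)$ or for the degrees of the generators. Non-smooth classes outside $\pi_m(\cB_k)$ are described here only through their currents, with the product of Lemma~\ref{le:calc}(1).
\end{remark}

\end{document}
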